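\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\lt}{lt}

\title{Polynomial systems with a common factor of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the prime ideal of the locus where $n$ univariate polynomials of arbitrary degrees have a common factor of degree $r$ is generated by minors of generalised Sylvester matrices. We also find a Gr\"obner basis and the exact degree of generation. When the degrees differ by at most one, we give a minimal generating set and, for $r=1$, all graded Betti numbers. The results hold over every field.
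\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, and let $n\ge2$ and $d_1\ge\dots\ge d_n\ge r\ge1$ be integers. We study the polynomials
\begin{equation}\label{eq:system}
f_i(x)=a_{i,0}x^{d_i}+a_{i,1}x^{d_i-1}+\dots+a_{i,d_i},\qquad 1\le i\le n,
\end{equation}
and ask: \emph{which relations among the coefficients express that the $f_i$ have $r$ roots in common?}

Put $\bd=(d_1,\dots,d_n)$ and $S=K[a_{i,j}]$. Take polynomials
\[
u=x^r+u_{r-1}x^{r-1}+\dots+u_0,\qquad q_i=q_{i,d_i-r}x^{d_i-r}+\dots+q_{i,0}
\]
with indeterminate coefficients, and let $K[u,q]$ be the polynomial ring in these coefficients. The substitution $f_i\mapsto uq_i$ defines a homogeneous prime ideal
\[
I_r(\bd)=\ker\bigl(S\to K[u,q]\bigr).
\]
For algebraically closed $K$, this is the ideal of the variety of $n$-tuples of binary forms of degrees $d_i$ with a common factor of degree $r$. For $r=1$ it is the resultant ideal of~\eqref{eq:system}, in the sense of Jouanolou~\cite{J}.

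The set-theoretic side of the question is classical. Orsinger~\cite{O} and Kaki\'e~\cite{K} detect a common root by the rank of a generalised Sylvester matrix, and such ranks also give the degree of the greatest common divisor~\cite{VS}. See~\cite{HY} for subresultants of several polynomials, and~\cite{DTZ} for small set-theoretic resultant systems and a recent account of the literature. For two polynomials, ideals of maximal minors of truncated Sylvester matrices were studied by Conca and Sidman~\cite{CS} as partial elimination ideals.

Our starting point is the theorem of Conner, Micha{\l}ek, Schindler and Szendr\H oi~\cite{CMSS}, which gives determinantal generators and a Gr\"obner basis when $r=1$ and $d_1=\dots=d_n$. That paper leaves open both the case of different degrees and the problem of finding minimal generators. More recently, Derksen and Pevzner~\cite{DP} met the case $r=1$, $\bd=(d,d-1,\dots,d-1)$, with $f_1$ monic, in modular invariant theory. They conjectured a determinantal description. For $d=2$ they proved it and computed the Betti numbers.

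We obtain the following:
\begin{enumerate}
\item[(a)] for all $\bd$ and $r$, determinantal generators of $I_r(\bd)$, with the sharp degree bound $d_1+d_2-2r+2$ (Theorem~\ref{thm:main});
\item[(b)] for all $\bd$ and $r$, an initial ideal and a Gr\"obner basis (Proposition~\ref{prop:lt} and Remark~\ref{rem:gb});
\item[(c)] for $d_1\le d_n+1$ and all $r$, an explicit set of minors which is both a Gr\"obner basis and a minimal generating set (Theorem~\ref{thm:min});
\item[(d)] for $d_1\le d_n+1$ and $r=1$, all graded Betti numbers (Theorem~\ref{thm:betti}).
\end{enumerate}
In particular, the Gr\"obner basis of~\cite{CMSS} turns out to be a minimal generating set. The conjecture of~\cite{DP} follows in Corollary~\ref{cor:monic}.

The proof in~\cite{CMSS} compares the degree of the variety with that of a square-free monomial ideal. For different degrees there may be no square-free initial ideal (Remark~\ref{rem:sqfree}), so we argue differently. We set the coefficients to zero one at a time, in the spirit of the principal radical systems of Hochster and Eagon~\cite{HE}, and obtain a family of possibly non-radical ideals that is closed under taking the quotient by the last variable. Section~\ref{sec:lemmas} contains the two lemmas behind this closure property. Section~\ref{sec:main} proves (a) and (b), Section~\ref{sec:min} proves (c) and (d), and Section~\ref{sec:final} gives consequences and examples. Standard facts on Gr\"obner bases and free resolutions, as found in~\cite{E}, are used freely.

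\section{Truncated products and a determinant identity}\label{sec:lemmas}

Write $(v)_s$ for the coefficient of $x^s$ in a polynomial $v$. For $\bc\in\ZZ_{\ge0}^n$ let
\[
\fb_\bc=\bigl\langle (uq_k)_s : 1\le k\le n,\ 0\le s<c_k\bigr\rangle .
\]
This ideal expresses that $x^{c_k}$ divides $uq_k$ for every $k$. Its generators involve $q_{k,s}$ only for $s<c_k$.

\begin{lemma}\label{lem:colon}
Fix $i$. Let $u$ be the generic monic polynomial of degree $r$, and let $q_1,\dots,q_n$ be generic polynomials with $\deg q_k\ge c_k-1$ for all $k$ and $\deg q_i\ge c_i$. Then in $K[u,q]$
\begin{equation}\label{eq:colon}
\fb_\bc:(uq_i)_{c_i}=\fb_\bc+\langle q_{k,0}: c_k>c_i\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows by taking the coefficient of $x^{c_i}$ in $q_k\cdot uq_i=q_i\cdot uq_k$.

Unused variables do not affect~\eqref{eq:colon}, so we may let every $q_k$ have degree $m-1$, with $m$ large. We first prove~\eqref{eq:colon} when $u$ too is a generic, non-monic polynomial of degree $m-1$. The ideals are then homogeneous in the standard graded ring $P$ of all coefficients.

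For a homogeneous ideal $\fa$, let $\kappa(\fa)=H_{P/\fa}(t)/H_P(t)$, where $H$ denotes the Hilbert series. This polynomial is also unaffected by unused variables. Write $\kappa\preceq\kappa'$ if $(\kappa'-\kappa)H_P$ has nonnegative coefficients. For homogeneous $F$ we have
\begin{equation}\label{eq:kappa}
\kappa(\fa)=\kappa(\fa+\langle F\rangle)+t^{\deg F}\kappa(\fa:F).
\end{equation}
Put $\phi(h)=1-t+t(1-t)^h$, so that $\phi(0)=1$. We claim that
\begin{equation}\label{eq:product}
\kappa(\fb_\bc)=\Phi(\bc):=\prod_{s\ge1}\phi\bigl(\#\{k:c_k\ge s\}\bigr).
\end{equation}
This is clear for $\bc=0$. Assume it for all vectors whose sum is at most that of $\bc$. Let $\epsilon_i$ be the $i$-th unit vector and $\bc^+=\bc+\epsilon_i$. We bound $\kappa(\fb_{\bc^+})$ from both sides.

Let $h=\#\{k:c_k>c_i\}$, and let $\bc'$ arise from $\bc$ by lowering these $h$ entries by one. Setting $q_{k,0}=0$ and dividing $q_k$ by $x$ has the effect of lowering $c_k$ by one. So the value of $\kappa$ on the right side of~\eqref{eq:colon} is $(1-t)^h\Phi(\bc')$. Moreover $\Phi(\bc)=\phi(h)\Phi(\bc')$ and $\Phi(\bc^+)=\phi(h+1)\Phi(\bc')$. Thus~\eqref{eq:kappa} with $F=(uq_i)_{c_i}$ gives
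\[
\kappa(\fb_{\bc^+})\succeq\bigl(\phi(h)-t^2(1-t)^h\bigr)\Phi(\bc')=\Phi(\bc^+),
\]
with equality if and only if~\eqref{eq:colon} holds.

Next let $c^+_l$ be a smallest positive entry of $\bc^+$. Let $g$ be the number of positive entries, and let $\bc''$ arise from $\bc^+$ by lowering all of them by one. Then $\Phi(\bc^+)=\phi(g)\Phi(\bc'')$ and $\Phi(\bc^+-\epsilon_l)=\phi(g-1)\Phi(\bc'')$. The ideal $\fb_{\bc^+}:q_{l,0}$ contains $\fb_{\bc^+}+\langle u_0\rangle$. Dividing $u$ by $x$, we see that the value of $\kappa$ on the latter is $(1-t)\Phi(\bc'')$. Now~\eqref{eq:kappa} with $F=q_{l,0}$ gives
\[
\kappa(\fb_{\bc^+})\preceq\bigl((1-t)\phi(g-1)+t(1-t)\bigr)\Phi(\bc'')=\Phi(\bc^+).
\]
The two bounds agree. This proves~\eqref{eq:product} by induction, and with it~\eqref{eq:colon} for non-monic $u$.

Finally let $u$ be monic of degree $r$, and let $v=v_0+\dots+v_{m-1}x^{m-1}$ be generic with $v_0$ inverted. The morphism $(u,v)\mapsto uv\bmod x^m$ has differential $(\dot u,\dot v)\mapsto\dot uv+u\dot v$, where $\deg\dot u<r$. This is surjective at every point: to reach $w$, divide $wv^{-1}\bmod x^m$ by $u$ with remainder. The morphism is therefore smooth, hence flat. Ideal quotients by an element commute with flat base change, so~\eqref{eq:colon} holds with $uv$ in place of $u$. As $v$ is a unit modulo $x^m$, this replacement does not change $\fb_\bc$, and $(uvq_i)_{c_i}\equiv v_0(uq_i)_{c_i}$ modulo $\fb_\bc$. So~\eqref{eq:colon} holds in $K[u,q][v_0^{\pm1},v_1,\dots,v_{m-1}]$, and by faithful flatness in $K[u,q]$.
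\end{proof}

\begin{remark}
For non-monic $u$ and equal $c_k$, the ideal $\fb_\bc$ defines a jet scheme. Product formulas like~\eqref{eq:product} have been studied for jet schemes of determinantal varieties~\cite{GJS,XZ}.
\end{remark}

For $\ell$ polynomials of degree less than $\ell$, let $[v_1,\dots,v_\ell]$ be the determinant of their coordinates in the basis $1,x,\dots,x^{\ell-1}$.

\begin{lemma}\label{lem:det}
Let $R$ be a commutative ring. Let $g_1,\dots,g_a,h_1,\dots,h_b\in R[x]$ have degree less than $\ell=a+b$, and let $f\in R[x]$ have degree at most $\ell$. Suppose that $x^c$ divides $f$ and every $g_k$. Then $(f)_c\,[g_1,\dots,g_a,h_1,\dots,h_b]$ is the coefficient of $\tau^c$ in
\[
[f,\ xg_1,\dots,xg_a,\ (x-\tau)h_1,\dots,(x-\tau)h_b]\in R[\tau].
\]
\end{lemma}

\begin{proof}
We may compute the last determinant in the basis $1,\ x-\tau,\ (x-\tau)x,\dots,(x-\tau)x^{\ell-1}$, since the change of basis is unitriangular. The first coordinate of a polynomial is now its value at $\tau$. Write $xg_k=(x-\tau)g_k+\tau g_k$ and expand multilinearly. Choosing the first summand every time gives $f(\tau)[g_1,\dots,g_a,h_1,\dots,h_b]$. Every other choice gives a positive power of $\tau$ times a determinant whose first column is divisible by $\tau^c$, and so contributes nothing to the coefficient of $\tau^c$.
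\end{proof}

\section{Generators and the initial ideal}\label{sec:main}

Let $A_\ell=A_\ell(\bd)$ be the matrix with columns indexed by $1,x,\dots,x^{\ell-1}$ whose rows are the coefficient vectors of the polynomials
\[
x^sf_i,\qquad 1\le i\le n,\quad 0\le s<\ell-d_i .
\]
A polynomial with $d_i\ge\ell$ contributes no row. If $f_i=uq_i$ for all $i$, then every row is a combination of the $\ell-r$ polynomials $u,xu,\dots,x^{\ell-r-1}u$. Hence the $e\times e$ minors of $A_{e+r-1}$ lie in $I_r(\bd)$.

\begin{theorem}\label{thm:main}
Let $\delta=d_1+d_2-2r+2$. The ideal $I_r(\bd)$ is generated by the $e\times e$ minors of $A_{e+r-1}$ for $1\le e\le\delta$. It is not generated in degrees less than $\delta$.
\end{theorem}

\begin{remark}\label{rem:sqfree}
For $r=1$ and $d_1=\dots=d_n=d$ this is the main theorem of~\cite{CMSS}, whose matrix $M_k$ is $A_{d+k}$ up to the order of rows and columns.

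If $r=1$ and $d_1\ge d_n+2$, no term order gives a square-free initial ideal. Indeed, $I_1(\bd)$ is homogeneous in the coefficients of each $f_i$ separately, and its elements involving only $f_1$ and $f_n$ are the multiples of $\mathrm{Res}(f_1,f_n)$. The leading monomial of this resultant is thus a minimal generator of the initial ideal, and it has degree $d_1$ in the $d_n+1$ coefficients of $f_n$.
\end{remark}

Rename the variables by
\[
z_{nj+i}=a_{i,j};
\]
some indices may be skipped. We use the degree reverse lexicographic order with $z_1>z_2>\cdots$, and write $\lt$ for leading monomials and initial ideals. The \emph{word} of a monomial
\[
\mu=z_{p_1}\cdots z_{p_e},\qquad p_1\ge\dots\ge p_e,
\]
is the sequence $i_1,\dots,i_e$ such that $z_{p_s}$ is a coefficient of $f_{i_s}$.

Words act on degree vectors. For any $\bd\in\ZZ^n$, let $\sigma_i\bd$ be obtained by lowering by one every entry $d_k$ with $nd_k+k>nd_i+i$. These are the entries with $d_k>d_i$, or with $d_k=d_i$ and $k>i$. Given a word, put
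\[
\bd^1=\bd,\qquad \bd^{s+1}=\sigma_{i_s}\bd^s .
\]
We call the word, and any monomial with this word, \emph{critical} for $(\bd,r)$ if $d^s_{i_s}<r$ for some $1\le s\le e$.

We will show that the critical monomials span $\lt I_r(\bd)$. For the induction we allow any $n\ge1$, any $r\ge0$ and any $\bd\in\ZZ^n_{\ge0}$, not necessarily ordered, with $q_k=0$ when $d_k<r$. We also fix $p\ge0$ and set all variables $z_s$ with $s>p$ to zero. This removes from $f_k$ the coefficients of $1,x,\dots,x^{c_k-1}$, for some $c_k\ge0$. Call the result $\bar f_k$. In the polynomial ring $\bar S$ on the remaining variables, define two homogeneous ideals:
\begin{itemize}
\item $I(\bd,r,p)$ is the kernel of the map $\bar S\to B:=K[u,q]/\fb_\bc$ given by $\bar f_k\mapsto uq_k$;
\item $J(\bd,r,p)$ is generated by the $e\times e$ minors of the matrices $A_{e+r-1}$ formed from the $\bar f_k$, for all $e\ge1$.
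\end{itemize}
As before, $J(\bd,r,p)\subseteq I(\bd,r,p)$. For large $p$ we have $I(\bd,r,p)=I_r(\bd)$.

\begin{prop}\label{prop:lt}
Let $I=I(\bd,r,p)$ and $J=J(\bd,r,p)$. For a monomial $\mu\in\bar S$ the following are equivalent:
\[
\text{\rm(i) }\mu\in\lt I;\qquad\text{\rm(ii) }\mu\text{ is critical for }(\bd,r);\qquad\text{\rm(iii) }\mu\in\lt J.
\]
In particular $I=J$.
\end{prop}

\begin{proof}
Clearly (iii) implies (i). We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii) by induction on $n+r+p+\deg\mu$.

If $\mu=1$, all three statements are false. The same holds if $r=0$. In that case $I=0$. Also, if $z_{p_s}$ is a variable for the degrees $\bd^s$, then passing to $\bd^{s+1}$ removes only variables of index greater than $nd^s_{i_s}+i_s\ge p_s$. So every $z_{p_s}$ is a variable for $\bd^s$, whence $d^s_{i_s}\ge0$ and $\mu$ is not critical.

Now let $\mu\ne1$ and $r\ge1$. In each case below we assume that the earlier cases do not apply. Primes denote the objects attached to the smaller data.

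\emph{Case 1: there is no variable $z_p$, or it does not divide $\mu$.} Replace $p$ by $p-1$. Setting $z_p=0$ maps $I$ into $I'$ and $J$ onto $J'$. In the reverse lexicographic order, a homogeneous polynomial has leading monomial $\mu$ if and only if its image does. So the claim follows by induction.

\emph{Case 2: $d_k<r$ for some $k$.} The coefficients of $\bar f_k$ are entries of $A_r$, so they lie in $J$. If one of them divides $\mu$, all three statements hold. Otherwise discard $f_k$ and renumber, which preserves the order of the other variables and does not affect whether $\mu$ is critical. The ideal $I$ is generated by $I'$ and the coefficients of $\bar f_k$, and $J\supseteq J'$. So induction applies.

\emph{Case 3: $c_k\ge1$ for all $k$.} Lower $r$ and all $d_k$ by one. This changes neither $\bar S$ nor the critical words, and $\bar f_k=x\bar f'_k$. The map $B\to B'$ with $u\mapsto xu'$ shows that $I\subseteq I'$. The matrix $A_\ell(\bd)$ is $A_{\ell-1}(\bd')$ with a zero column added, so $J=J'$. Again induction applies.

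\emph{Case 4: $z_p=a_{i,j}$ divides $\mu$, all $d_k\ge r$, and $c_l=0$ for some $l$.} The variable $a_{l,d_l}$ has index at most $p$, so $j\ge d_l\ge r$. We have
\[
c_k=\max(0,d_k-j)\ \text{ for }k\le i,\qquad c_k=\max(0,d_k-j+1)\ \text{ for }k>i,
\]
and $c_i=d_i-j$. Hence the hypotheses of Lemma~\ref{lem:colon} hold, and $T=\{k:c_k>c_i\}$ is exactly the set of entries lowered by $\sigma_i$. Take $\bd'=\sigma_i\bd$, keeping $r$ and $p$. The ring $\bar S$ is unchanged. For $k\in T$ we have $\bar f_k=x\bar f_k'$ and $c_k'=c_k-1$, while nothing changes for $k\notin T$. We claim that
\begin{equation}\label{eq:step}
I:z_p=I'\qquad\text{and}\qquad z_pJ'\subseteq J.
\end{equation}

The image of $z_p$ in $B$ is $(uq_i)_{c_i}$. By Lemma~\ref{lem:colon}, its annihilator is $\langle q_{k,0}:k\in T\rangle$. Writing $q_k=xq'_k$ for $k\in T$ identifies the quotient of $B$ by this annihilator with $B'$, compatibly with the maps from $\bar S$. This gives the first claim.

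For the second, let $\Delta$ be an $e\times e$ minor of $A_\ell(\bd')$, where $\ell=e+r-1$. If none of its rows comes from $T$, then $\Delta\in J$ already. Otherwise $d_k-1<\ell$ for some $k\in T$. Then $d_i\le d_k\le\ell$, so $\bar f_i$ is a row of $A_{\ell+1}(\bd)$. Write
\[
\pm\Delta=[g_1,\dots,g_a,h_1,\dots,h_b].
\]
Here the $g$'s are the rows of $\Delta$ coming from $T$, and the $h$'s are its other rows together with the $r-1$ powers of $x$ that index the omitted columns. The $g$'s and $\bar f_i$ are divisible by $x^{c_i}$, and $(\bar f_i)_{c_i}=z_p$. By Lemma~\ref{lem:det}, $z_p\Delta$ is a signed sum of determinants
\[
[\bar f_i,\ xg_1,\dots,xg_a,\ x^{\eta_1}h_1,\dots,x^{\eta_b}h_b],\qquad\eta_1,\dots,\eta_b\in\{0,1\}.
\]
Each consists of $e+1$ rows of $A_{\ell+1}(\bd)$ and $r-1$ powers of $x$. It is therefore zero or, up to sign, a minor of size $e+1$ of $A_{\ell+1}(\bd)$. This proves~\eqref{eq:step}.

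Put $\mu'=\mu/z_p$. Since $d_i\ge r$, the monomial $\mu$ is critical for $(\bd,r)$ if and only if $\mu'$ is critical for $(\bd',r)$. A homogeneous element of $I$ with leading monomial $\mu$ is divisible by the last variable $z_p$, so $\mu\in\lt I$ implies $\mu'\in\lt I'$ by~\eqref{eq:step}. Also by~\eqref{eq:step}, $\mu'\in\lt J'$ implies $\mu\in\lt J$. Induction completes the proof.
\end{proof}

We return to the assumptions $n\ge2$ and $d_1\ge\dots\ge d_n\ge r\ge1$, and bound the degrees of the generators.

\begin{lemma}\label{lem:length}
Let $i_1,\dots,i_e$ be a critical word that ceases to be critical when any one letter is deleted. Then $e\le\delta$.
\end{lemma}

\begin{proof}
We have $e\ge2$. By minimality, $d^e_{i_e}<r$, while $d^s_{i_s}\ge r$ and $\bd^{s+1}\ne\bd^s$ for all $s<e$. Let $\Sigma_s$ be the sum of the two largest entries of $\bd^s$. We show by descending induction that
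\[
\Sigma_s\ge2r+e-1-s\qquad\text{for }1\le s\le e-1 .
\]
The case $s=1$ is the lemma.

As $i_{e-1}$ cannot be deleted, $d^{e-1}_{i_e}\ge r$. So $\sigma_{i_{e-1}}$ lowers the entry $i_e$, and $i_e\ne i_{e-1}$. Thus $\bd^{e-1}$ has two entries that are at least $r$, which settles $s=e-1$.

Let $s\le e-2$. We may assume $\Sigma_{s+1}=\Sigma_s$, since otherwise the inductive step is immediate. Let $D$ be the largest entry of $\bd^s$. As $\sigma_{i_s}$ changes $\bd^s$, it lowers an entry equal to $D$. Yet the two largest values are unchanged, so $D$ occurs at least twice in $\bd^s$, and hence at least twice in $\bd^{s+1}$. It follows that $d^s_{i_s}=D$, and that $\sigma_{i_s}$ lowers just the entries equal to $D$ in positions after $i_s$.

If $d^{s+1}_{i_{s+1}}=D$, then $i_{s+1}\le i_s$ and $\bd^{s+2}=\sigma_{i_{s+1}}\bd^s$, so $i_s$ could be deleted. Hence $r\le d^{s+1}_{i_{s+1}}<D$. This gives $\Sigma_s=2D\ge2r+2$, which suffices if $s=e-2$. It also shows that $\sigma_{i_{s+1}}$ lowers all remaining entries equal to $D$. So $\Sigma_s=\Sigma_{s+2}+2$, which suffices if $s\le e-3$.
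\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lt} with $p$ large, $I_r(\bd)$ is generated by the $e\times e$ minors of $A_{e+r-1}$ for all $e\ge1$, and its initial ideal is spanned by the critical monomials. By Lemma~\ref{lem:length}, the initial ideal is generated in degrees at most $\delta$, and hence so is $I_r(\bd)$. Since an $e\times e$ minor has degree $e$, those with $e\le\delta$ suffice.

For sharpness, set $f_3=\dots=f_n=0$. This maps $I_r(\bd)$ onto $I_r(d_1,d_2)$. The latter ideal is nonzero, being the kernel of a map to a polynomial ring with $r$ fewer variables. For two polynomials and $e<\delta$, the matrix $A_{e+r-1}$ has fewer than $e$ rows: it has $2e-\delta$ if both polynomials contribute, and at most $e-1$ otherwise. So $I_r(d_1,d_2)$ vanishes in degrees less than $\delta$.
\end{proof}

\begin{remark}\label{rem:gb}
The proof of Proposition~\ref{prop:lt} is constructive. Given a minimal generator $\mu$ of $\lt I_r(\bd)$ of degree $e$, it starts from a $1\times1$ minor and applies Lemma~\ref{lem:det} at most $e-1$ times. The result is an element of $I_r(\bd)$ with leading monomial $\mu$, written in terms of minors. These elements form a Gr\"obner basis. Note also that the initial ideal, and so the Hilbert function, does not depend on $K$.
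\end{remark}

\section{Minimal generators and Betti numbers}\label{sec:min}

In this section we assume $d_1\le d_n+1$, and write $I=I_r(\bd)$ and $L=\lt I$. The variables are now exactly $z_1,\dots,z_N$, where $N=\sum_i(d_i+1)$. Put $z_p=0$ for all other $p$.

Label the row $x^sf_i$ by $\rho=n(d_i+s)+i$ and the column $x^\gamma$ by $\gamma$. Then
\[
A_\ell=(z_{\rho-n\gamma}),\qquad N-n<\rho\le n\ell,\quad 0\le\gamma<\ell .
\]
We list rows and columns by increasing label. For $\rho\le\rho'$ and $\gamma\le\gamma'$, the indices $\rho-n\gamma$ and $\rho'-n\gamma'$ lie between $\rho-n\gamma'$ and $\rho'-n\gamma$. So if the left side of
\begin{equation}\label{eq:uncross}
z_{\rho-n\gamma'}\,z_{\rho'-n\gamma}\le z_{\rho-n\gamma}\,z_{\rho'-n\gamma'}
\end{equation}
is nonzero, then so is the right side and the inequality holds. It is strict unless $\rho=\rho'$ or $\gamma=\gamma'$. Consequently, a minor with nonzero diagonal product has that product as its leading term. This exchange argument is used in both~\cite{CMSS} and~\cite{DP}. The consecutive numbering of the variables, the reverse lexicographic order and, for $r=1$, the gap condition below appear in~\cite[\S5]{DP}.

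For $\mu=z_{p_1}\cdots z_{p_e}$ with $p_1\ge\dots\ge p_e$, put $p_0=N$, $p_{e+1}=1$ and
\[
\lambda_s=\sum_{k=1}^s\Bigl\lfloor\frac{p_{k-1}-p_k}{n}\Bigr\rfloor,\qquad
\pi_s=p_s+n\lambda_s,\qquad \lambda(\mu)=\lambda_{e+1}.
\]
Deleting a variable from $\mu$ merges two consecutive gaps $p_{k-1}-p_k$, and so raises $\lambda(\mu)$ by $0$ or $1$. Let $\Delta_\mu$ be the determinant with rows and columns
\begin{equation}\label{eq:rows}
\rho_s=\pi_s+n(s-1),\qquad\gamma_s=\lambda_s+s-1,\qquad 1\le s\le e.
\end{equation}

\begin{prop}\label{prop:gaps}
A monomial $\mu$ of degree $e$ lies in $L$ if and only if $\lambda(\mu)<r$. In particular $L$ is square-free. Moreover, $\Delta_\mu$ is an $e\times e$ minor of $A_{e+\lambda(\mu)}$ with leading term $\mu$, and it lies in $I$ whenever $\mu\in L$.
\end{prop}

\begin{proof}
We may assume $e\ge1$, as $\lambda(1)=d_1\ge r$. By definition $\pi_0=N$, and $\pi_s$ is the largest integer not exceeding $\pi_{s-1}$ that is congruent to $p_s$, that is to $i_s$, modulo $n$. By induction on $s$, the numbers $nd^s_k+k$ for $1\le k\le n$ fill the interval $(\pi_{s-1}-n,\pi_{s-1}]$, and $nd^s_{i_s}+i_s=\pi_s$. Thus $d^s_{i_s}=\lfloor(\pi_s-1)/n\rfloor$. This sequence is weakly decreasing and ends with $\lambda(\mu)$, so Proposition~\ref{prop:lt} gives the first claim. Repeated variables do not affect $\lambda$, so $L$ is square-free.

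Both sequences in~\eqref{eq:rows} are strictly increasing. We have $\rho_1>N-n$, $\rho_e\le n(e+\lambda(\mu))$, $\gamma_1\ge0$ and $\gamma_e<e+\lambda(\mu)$. The diagonal entries are $z_{\rho_s-n\gamma_s}=z_{p_s}$. Finally, if $\lambda(\mu)<r$, then $A_{e+\lambda(\mu)}$ is a submatrix of $A_{e+r-1}$.
\end{proof}

The minimal generators of $L$ are therefore the monomials with $\lambda(\mu)=r-1$ in which the remainders modulo $n$ of any two consecutive gaps add up to at least $n$. Let $G$ be the set of the corresponding minors $\Delta_\mu$. For $r=1$ and equal degrees, $G$ is the Gr\"obner basis of~\cite{CMSS}, with the polynomials numbered in reverse.

\begin{theorem}\label{thm:min}
If $d_1\le d_n+1$, then $G$ is a Gr\"obner basis and a minimal generating set of $I_r(\bd)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:gaps} shows that $G$ is a Gr\"obner basis. Here subscripts on $S$, $I$ and $L$ will denote graded pieces. As $I$ and $L$ have the same Hilbert function, minimality follows from
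\begin{equation}\label{eq:dim}
\dim S_1I_e=\dim S_1L_e\qquad\text{for all }e,
\end{equation}
in which the inequality $\ge$ is clear.

For a monomial $\nu$ of degree $e+1$, let $V_\nu$ be the span of the products $zF$, where $z$ is a variable, $F\in I_e$ and $z\lt F<\nu$. Suppose that $\nu=z\mu=z'\mu'$, with distinct variables $z,z'$ and $\mu,\mu'\in L$. We claim that
\begin{equation}\label{eq:claim}
zF-z'F'\in V_\nu
\end{equation}
for all $F,F'\in I_e$ with leading terms $\mu,\mu'$. Given this, induction on $\nu$ shows that $S_1I_e$ is spanned by one product for each monomial $\nu\in S_1L_e$, which proves~\eqref{eq:dim}.

Changing $F$ and $F'$ alters $zF-z'F'$ by an element of $V_\nu$, so it is enough to check~\eqref{eq:claim} for one choice. Write $\nu=z_{p_1}\cdots z_{p_{e+1}}$ as usual, with $z=z_{p_s}$, $z'=z_{p_{s'}}$ and $s<s'$.

If $\xi=\nu/(zz')$ lies in $L$, take $F=z'\Delta_\xi$ and $F'=z\Delta_\xi$. Otherwise $\lambda(\xi)=r$ and $\lambda(\mu)=\lambda(\mu')=r-1$, so $\lambda(\nu)$ is $r-2$ or $r-1$.

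Suppose $\lambda(\nu)=r-2$. Then $\Delta_\nu$ is a minor of size $e+1$ of $A_{e+r-1}$, so its cofactors lie in $I_e$. Equate its expansions along rows $s$ and $s'$. By~\eqref{eq:uncross}, the summands of the off-diagonal entries lie in $V_\nu$. This gives~\eqref{eq:claim}, with $F$ and $F'$ the two diagonal cofactors.

Suppose $\lambda(\nu)=r-1$. Then $s'=s+1$, since otherwise the two deletions would merge disjoint pairs of gaps and give $\lambda(\xi)=r-1$. Neither deletion alone changes the values $\lambda_k,\pi_k$ attached to the surviving variables. By~\eqref{eq:rows}, $\Delta_\mu$ and $\Delta_{\mu'}$ thus have the same rows and columns, except in place $s$. With $\lambda_k,\pi_k$ computed for $\nu$, their labels in that place are respectively
\[
(\rho,\gamma)=(\pi_{s+1}+n(s-1),\ \lambda_{s+1}+s-1),\qquad
(\rho',\gamma')=(\pi_s+n(s-1),\ \lambda_s+s-1).
\]
Note that $\rho\le\rho'$ and $\gamma'\le\gamma$.

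Form the square matrix $(y_{ab})$ of size $e+1$ from the common rows and columns, inserting the rows $\rho,\rho'$ and the columns $\gamma',\gamma$ in places $s,s+1$. Its labels increase strictly, except for a possible repetition in these two places. Its cofactors $C_{ab}$ lie in $I_e$, and
\[
y_{s+1,s}C_{s+1,s}=-z\Delta_\mu,\qquad y_{s,s+1}C_{s,s+1}=-z'\Delta_{\mu'}.
\]
Adding the expansions along the first $s$ rows and subtracting those along the first $s$ columns gives
\[
\sum_{a\le s<b}\bigl(y_{ab}C_{ab}-y_{ba}C_{ba}\bigr)=0 .
\]
The pair $(a,b)=(s,s+1)$ contributes $z\Delta_\mu-z'\Delta_{\mu'}$. It remains to see that all other products lie in $V_\nu$.

The monomial $\nu$ is the term of the transposition $\theta=(s\ s{+}1)$. Each term of the other products belongs to a permutation $w\ne\theta$ that does not preserve $\{1,\dots,s\}$. Every reduced expression for $w$ contains $\theta$, so $w>\theta$ in the Bruhat order. We can therefore pass from $w$ to $\theta$ by repeatedly exchanging an inverted pair. If the term of $w$ is nonzero, each exchange weakly increases it by~\eqref{eq:uncross}. The last exchange involves neither the pair of rows $s,s+1$ nor the pair of columns $s,s+1$, since it does not start from the identity. So it is a strict increase, and the term of $w$ is smaller than $\nu$.
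\end{proof}

For $r=1$, the minimal generators of $L$ of degree $e$ correspond to the set $W_e$ of sequences $N=p_0>p_1>\dots>p_e>p_{e+1}=1$ with
\[
p_{s-1}-p_s<n\quad(1\le s\le e+1),\qquad p_{s-1}-p_{s+1}\ge n\quad(1\le s\le e).
\]

\begin{theorem}\label{thm:betti}
If $d_1\le d_n+1$, then the resultant ideal $I=I_1(\bd)$ and its initial ideal $L$ have the same graded Betti numbers, namely
\[
\beta_{i,i+e}(I)=\dim_K\mathrm{Tor}^S_i(I,K)_{i+e}=\sum_{p\in W_e}\binom{e(n-1)-N+p_e}{i}.
\]
\end{theorem}

\begin{proof}
We use the following result of Herzog and Takayama~\cite[Lemma~1.5]{HT}. Let $\mu_1,\mu_2,\dots$ be the minimal generators of a monomial ideal, in order of weakly increasing degree. If each $\langle\mu_1,\dots,\mu_{k-1}\rangle:\mu_k$ is generated by $b_k$ variables, then $\beta_{i,i+e}=\sum_{\deg\mu_k=e}\binom{b_k}{i}$.

Order the generators of $L$ by degree, and within a degree by increasing lexicographic order of $(p_1,p_2,\dots)$. For the generator $\mu$ given by $p\in W_e$, let
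\[
Q=\{k: p_{s-1}-n<k<p_s\text{ for some }1\le s\le e\}.
\]
The $s$-th interval lies strictly between $p_{s+1}$ and $p_s$. So $Q$ contains no $p_s$, and $|Q|=e(n-1)-N+p_e$. We claim that the ideal quotient of the earlier generators by $\mu$ is $\langle z_k:k\in Q\rangle$.

If $k$ lies in the $s$-th interval, replacing $p_s$ by $k$ keeps all gaps less than $n$. So $z_k\mu/z_{p_s}$ lies in $L$, and it is divisible by an earlier generator. Conversely, let $\mu'$ be a generator, with sequence $p'$, involving no $z_k$ with $k\in Q$. If $s\le e$ and $p'_{s-1}\ge p_{s-1}$, then $p'_s>p_{s-1}-n\ge1$. So $z_{p'_s}$ is a variable of $\mu'$, and $p'_s\notin Q$ forces $p'_s\ge p_s$. By induction, $\deg\mu'\ge e$ and $p'_s\ge p_s$ for all $s\le e$. Hence $\mu'$ does not precede $\mu$. This proves the claim, and the formula for $L$.

The passage from $L$ to $I$ is an argument of the kind found in~\cite{CV}. Let $I_{\le e}$ and $L_{\le e}$ be the ideals generated by the elements of degree at most $e$. By the above, $\beta_{i,i+j}(L_{\le e})=0$ for $j>e$. In particular, the syzygies of $L_{\le e}$ are generated in degrees at most $e+1$. In those degrees $\lt(I_{\le e})$ agrees with $L_{\le e}$, by~\eqref{eq:dim}. Buchberger's criterion gives $\lt(I_{\le e})=L_{\le e}$. Hence $I_{\le e}$ and $L_{\le e}$ have the same Hilbert series, and $\beta_{i,i+j}(I_{\le e})=0$ for $j>e$ by semicontinuity.

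The Koszul complex shows that $\beta_{i,i+j}$ of a homogeneous ideal depends only on its pieces of degrees $j-1$ and $j$. The equality of Hilbert series therefore reads
\[
\sum_{j\le e}\sum_i(-1)^i\bigl(\beta_{i,i+j}(I)-\beta_{i,i+j}(L)\bigr)t^{i+j}=0 .
\]
Subtracting the same identity for $e-1$ gives $\beta_{i,i+e}(I)=\beta_{i,i+e}(L)$.
\end{proof}

\section{Final remarks}\label{sec:final}

We first record the homological invariants in the setting of~\cite{CMSS}.

\begin{corollary}
The resultant ideal $I$ of $n$ polynomials of degree $d$ has regularity $2d$ and projective dimension $d(n-2)$. The ring $S/I$ has depth $n+2d-1$, and it is Cohen--Macaulay if and only if $n=2$ or $d=1$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:betti} we have $N=n(d+1)$, $e\le2d$ and $p_e\le n$. Both bounds are attained by the sequence whose gaps are the pair $1,n-1$ repeated $d$ times, followed by $n-1$. This gives the regularity and the projective dimension. The rest follows from the Auslander--Buchsbaum formula and $\dim S/I=nd+1$, see~\cite{CMSS}.
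\end{proof}

When $f_1$ is monic, a single matrix can suffice. For $\bd=(d,d-1,\dots,d-1)$, the next statement is~\cite[Conjecture~4.2]{DP}. That case can also be deduced from~\cite{CMSS} by the substitution $f_i\mapsto f_i-a_{i,0}f_1$ for $i>1$. The bordering step in the proof is due to Stevens, as reported in~\cite{CMSS}.

\begin{corollary}\label{cor:monic}
Let $d_1\le d_n+1$ and set $a_{1,0}=1$. The ideal obtained by eliminating $x$ from $\langle f_1,\dots,f_n\rangle$ is generated by the maximal minors of $A_{d_1+d_2}$.
\end{corollary}

\begin{proof}
For $r=1$, division with remainder identifies $S[x]/\langle f_1,\dots,f_n\rangle$ with $K[u,q]$, sending $x$ to $-u_0$. So the elimination ideal is the dehomogenisation of $I_1(\bd)$. By Theorem~\ref{thm:main} it is generated by the $\ell\times\ell$ minors of $A_\ell$ for $\ell\le d_1+d_2$. If $A_\ell$ has any rows, then $\ell\ge d_n+1\ge d_1$. Adjoining the monic row $x^{\ell-d_1}f_1$ turns each $\ell\times\ell$ minor of $A_\ell$, up to sign, into a minor of size $\ell+1$ of $A_{\ell+1}$.
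\end{proof}

\begin{example}
For three cubics and $r=1$, the gaps form a composition of $11$ into parts $1$ and $2$ with no two adjacent ones. Theorem~\ref{thm:betti} gives the minimal free resolution
\[
0\to S(-9)^4\to S(-8)^{18}\to S(-6)^5\oplus S(-7)^{24}\to S(-5)^6\oplus S(-6)^{10}\to I\to0 .
\]
\end{example}

\begin{example}
Let $\bd=(3,1,1)$ and $r=1$, and call the coefficients of the three polynomials $a_j,b_j,c_j$. The minimal critical monomials have the words $23$, $2212$, $3212$, $3312$ and $3313$. Thus
\[
\lt I_1(3,1,1)=\langle b_1c_0,\ a_1b_0b_1^2,\ a_1b_0b_1c_1,\ a_1b_0c_1^2,\ a_1c_0c_1^2\rangle .
\]
\end{example}

Two problems are not settled here. The first is to find minimal generators when $d_1\ge d_n+2$. The second is to find the Betti numbers beyond the range of Theorem~\ref{thm:betti}. No formula independent of the field can cover all $r$: for $r=d_1=\dots=d_n$, the ideal $I_r(\bd)$ is generated by the $2\times2$ minors of a generic matrix, and its Betti numbers can depend on the characteristic~\cite{H}.

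\end{document}
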